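# A short proof of the crossover from Ornstein–Zernike to critical decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Slade (2026) proved that the solution of an Ornstein–Zernike equation $S=h+J*S$ on $\mathbb Z^d$ is asymptotic to an exponential factor times the Green function of a Brownian motion with drift, uniformly as the mass tends to zero. We give a short, self-contained proof. It uses no integration by parts, weak derivatives or Bessel functions, and it treats the critical and Ornstein–Zernike regimes together. It also needs weaker moment assumptions, and it removes a restriction in dimensions one and two.

## 1. Introduction

### 1.1 Previous results

Two-point functions of many lattice models solve an equation $S=h+J*S$, where $J$ may take both signs. Below the critical point one expects the Ornstein–Zernike decay $|x|^{-(d-1)/2}$ times an exponential. At the critical point, in high dimensions, one expects the decay $|x|^{2-d}$.

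Ney and Spitzer [7] obtained Ornstein–Zernike asymptotics for random walks with a fixed nonzero drift. Critical decay for symmetric signed kernels is Hara's Gaussian Lemma [1]; see also [2], and the simpler proof in [4]. Michta and Slade [6] described the crossover between the two regimes for simple random walk.

The general result is the Crossover Theorem of Liu and Slade [5, Theorem 1.6], which they deduce from a noncentred Gaussian Lemma [5, Theorem 1.10]. To our knowledge theirs is the only previous proof. We reprove both theorems in a stronger form, without using any result of [5].

### 1.2 Statement

Let $d\ge1$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the norm of $\ell^p(\mathbb Z^d)$, $\delta$ for the unit mass at $0$, and $\mathbb T^d=[-\pi,\pi]^d$. The Fourier transform and the exponential tilt of $f$ are
$$\hat f(k)=\sum_y f(y)e^{-ik\cdot y},\qquad f^{(\mu)}(y)=f(y)e^{\mu\cdot y}.$$

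Put $n=\max(1,d-2)$. Fix $M,K>0$, $\zeta\in(0,1]$, $p,q\in[1,\infty]$, and real numbers $a,\varepsilon$ with
$$a>n,\qquad a\ge d+2-\frac dp,\qquad a\ge d-\frac dq,\qquad 0<\varepsilon<\frac{\zeta(a-n)}{2(a+\zeta)}.\tag{1}$$
All constants, including those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $d$ and these parameters.

A pair $(Q,g)$ of real functions on $\mathbb Z^d$ is *admissible* if:

- **(H1)** $\||y|^{2+\zeta}Q\|_1$, $\|g\|_1$ and $\||y|^\zeta g\|_1$ are at most $M$.
- **(H2)** $\operatorname{Re}[\hat Q(0)-\hat Q(k)]\ge K|k|^2$ for all $k\in\mathbb T^d$.
- **(H3)** $\||y|^aQ\|_p$ and $\||y|^ag\|_q$ are at most $M$.

The *drift* and *covariance* of $Q$ are $\eta=\sum_y y\,Q(y)$ and $\Lambda=\sum_y yy^{\mathsf T}Q(y)$. The matrix $\Lambda$ is positive definite, by (4) below. The heat kernel and Green function of the corresponding Brownian motion are
$$\rho_t(x)=\frac{\exp\{-\frac1{2t}(x-t\eta)\cdot\Lambda^{-1}(x-t\eta)\}}{(2\pi t)^{d/2}\sqrt{\det\Lambda}},\qquad \mathcal C(x;\eta,\Lambda)=\int_0^\infty\rho_t(x)\,dt .$$

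**Assumption A.** The function $S:\mathbb Z^d\to[0,\infty)$ is invariant under permutations and sign changes of the coordinates. With $\chi(\mu)=\sum_yS^{(\mu)}(y)$, the set $\Omega=\{\mu\in\mathbb R^d:\chi(\mu)<\infty\}$ is open, contains $0$, and omits $se_1$ for some $s>0$.

**Assumption B.** We have $S=h+J*S$. For every $\mu\in\overline\Omega$, the pair $(J^{(\mu)},h^{(\mu)})$ is admissible and $\hat h^{(\mu)}(0)>0$.

**Theorem 1 (Crossover Theorem).** *Let $d\ge1$ and suppose that Assumptions A and B hold. For every $x\in\mathbb Z^d\setminus\{0\}$, the function $\mu\mapsto\mu\cdot x$ has a unique maximiser $\mu_x$ on $\overline\Omega$. If $\eta_x$ and $\Lambda_x$ are the drift and covariance of $J^{(\mu_x)}$, then $\eta_x$ is a positive multiple of $x$, and*
$$S(x)=\mathcal C(x;\eta_x,\Lambda_x)\,e^{-\mu_x\cdot x}\,\bigl[\hat h^{(\mu_x)}(0)+O(|x|^{-\varepsilon})\bigr].$$

In [5] the exponent $\mu_x\cdot x$ is written $m_S|x|_S$. Here $m_S=\sup\{s:se_1\in\Omega\}$ is the *mass*, and $|x|_S$ is defined as $\mu_x\cdot x/m_S$.

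For an admissible pair $(Q,g)$ and $t>0$, define
$$\psi(k)=\hat Q(0)-\hat Q(k),\qquad u_t(x)=\int_{\mathbb T^d}e^{ik\cdot x}\,\hat g(k)\,e^{-t\psi(k)}\frac{dk}{(2\pi)^d}.\tag{2}$$

**Theorem 2 (Noncentred Gaussian Lemma).** *Let $(Q,g)$ be admissible and let $x\in\mathbb Z^d\setminus\{0\}$. Suppose that $\eta$ is a nonnegative multiple of $x$, with $\eta\ne0$ if $d\le2$. Then*
$$\int_0^\infty\bigl|u_t(x)-\hat g(0)\rho_t(x)\bigr|\,dt\ \lesssim\ |x|^{-\varepsilon}\,\mathcal C(x;\eta,\Lambda)<\infty .$$

**These theorems contain those of [5].** The pairs considered in [5, Definition 1.2] satisfy (H1) and (H2) for some $\zeta>0$, which we may replace by $\min(\zeta,1)$. They also satisfy $\||y|^2g\|_s\le M$ for an exponent $s\in[1,2]$, and hence for $s=2$. For $d\ge4$ they satisfy in addition
$$\||y|^{d-1}Q\|_{\min(d/3,\,2)}\le M,\qquad \||y|^{d-1}g\|_2\le M.$$
So they are admissible, and (1) holds, with
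$$(a,p,q)=\begin{cases}(2,\ 1,\ 2)&(d\le3),\\ (d-1,\ \min(d/3,2),\ 2)&(d\ge4),\end{cases}\qquad \varepsilon=\frac{\zeta}{2d+6}.\tag{3}$$
With this choice our constants depend only on $d,M,K,\zeta$, as in [5]. In particular they do not depend on the mass.

### 1.3 What is new

The main contribution is the proof. It replaces each of the four technical parts of the argument in [5].

1. **Decay of $u_t$.** In [5, Lemma 5.4] this comes from $\max(2,d-1)$ weak derivatives of the integrand in (2), estimated by product rules, interpolation of moments and the Hausdorff–Young inequality. We separate the jumps longer than $\sqrt t$ and apply Hölder's inequality (Lemma 4).
2. **Comparison with $\rho_t$.** In [5, Lemma 5.6] a weighted local limit theorem is proved by differentiating twice and decomposing the frequency domain. We need only the unweighted one (Lemma 3), because we take its geometric mean with the decay bound.
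3. **Integration in time.** In [5] this uses a tuned cutoff time, separate estimates in the two regimes, and Bessel asymptotics. We compare the error directly with $\mathcal C$ by one doubling inequality (Lemma 5).
4. **Tilting to $\partial\Omega$.** In [5] this is a limit from inside $\Omega$, with an appendix for $d\le2$. We write $S$ as a time integral before tilting, so no limit is needed (Section 5).

The statements improve in two ways. For $d\le2$, [5] requires $m_S|x|\ge s_0$ (respectively $|\eta||x|\ge s_0$), with constants depending on $s_0$; we remove this restriction. Also, (H3) is weaker than the moment conditions of [5], and it covers Hara's pointwise bounds (Section 6). We do not claim that $\varepsilon$ is optimal.

Several ingredients are borrowed. The choice of tilt, and the reduction of Theorem 1 to Theorem 2, follow [7, 5]. The time integral of (2) is used in [2, 1, 5]. Separating short from long jumps is a standard way to bound Lévy transition densities [9, 3]. Shifting a Fourier integral into the complex domain is a standard way to bound convolution powers of signed functions [8]. Lemma 4 combines these last two ideas.

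## 2. Preliminaries

Let $(Q,g)$ be admissible. Nonzero lattice points have $|y|\ge1$, so (H1) gives $|\eta|\le M$ and $\sum_y|y|^2|Q(y)|\le M$. Since $k\cdot\Lambda k=\lim_{s\to0}2s^{-2}\operatorname{Re}\psi(sk)$, (H2) gives the lower bound in
$$2K|k|^2\le k\cdot\Lambda k\le M|k|^2\qquad(k\in\mathbb R^d).\tag{4}$$
Write
$$w_t=\frac{|x-t\eta|}{\sqrt t}.$$
By (4), for all $t>0$,
$$t^{-d/2}\,\mathbf 1_{\{w_t\le1\}}\ \lesssim\ \rho_t(x)\ \lesssim\ t^{-d/2}(1+w_t)^{-a}.\tag{5}$$

For $f\in\ell^1$, let $\exp_*f=\sum_{j\ge0}f^{*j}/j!$, where $f^{*0}=\delta$. The series converges in $\ell^1$ and has Fourier transform $e^{\hat f}$. Hence $\exp_*(f+f')=\exp_*f*\exp_*f'$, and
$$u_t=g*\exp_*\bigl(t(Q-\hat Q(0)\delta)\bigr).\tag{6}$$
Tilting commutes with convolution. So if $f,f'$ and their tilts by $\mu$ are in $\ell^1$, then
$$(f*f')^{(\mu)}=f^{(\mu)}*f'^{(\mu)},\qquad(\exp_*f)^{(\mu)}=\exp_*(f^{(\mu)}).\tag{7}$$

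## 3. Two bounds on $u_t$

In this section $(Q,g)$ is admissible, and $t>0$ and $x\in\mathbb Z^d$ are arbitrary.

**Lemma 3 (local limit theorem).** $\ |u_t(x)-\hat g(0)\rho_t(x)|\lesssim t^{-(d+\zeta)/2}$.

*Proof.* Let $\psi_0(k)=ik\cdot\eta+\frac12k\cdot\Lambda k$, so that $\rho_t(x)=(2\pi)^{-d}\int_{\mathbb R^d}e^{ik\cdot x-t\psi_0(k)}dk$. By (H1) and Taylor's theorem for $e^{-ik\cdot y}$,
$$|\psi(k)-\psi_0(k)|\lesssim|k|^{2+\zeta},\qquad|\hat g(k)-\hat g(0)|\lesssim|k|^\zeta .$$
We have $\operatorname{Re}\psi\ge K|k|^2$ on $\mathbb T^d$ and $\operatorname{Re}\psi_0\ge K|k|^2$ on $\mathbb R^d$. The inequality $|e^{-z}-e^{-z'}|\le|z-z'|\,e^{-\min(\operatorname{Re}z,\operatorname{Re}z')}$ therefore gives, for $k\in\mathbb T^d$,
$$\bigl|\mathbf 1_{\mathbb T^d}(k)\,\hat g(k)e^{-t\psi(k)}-\hat g(0)e^{-t\psi_0(k)}\bigr|\lesssim\bigl(|k|^\zeta+t|k|^{2+\zeta}\bigr)e^{-Kt|k|^2}.$$
This also holds for $k\notin\mathbb T^d$, where $|k|^\zeta\ge1$. By scaling, the integral of the right side over $\mathbb R^d$ is a constant times $t^{-(d+\zeta)/2}$. ∎

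**Lemma 4 (decay).** *With $R=\max(1,\sqrt t)$,*
$$|u_t(x)|\lesssim R^{-d}\Bigl(1+\frac{|x-t\eta|}R\Bigr)^{-a}.$$

*Proof.* Changing the value $Q(0)$ affects neither the hypotheses nor $\eta$ nor $u_t$, so we may assume that $\hat Q(0)=0$. Let $Q_0=Q\,\mathbf 1_{\{|y|\le R\}}$ and $Q_1=Q-Q_0$. By (6),
$$u_t=P*g*\exp_*(tQ_1),\qquad\text{where }P=\exp_*(tQ_0).\tag{8}$$

*Step 1: short jumps.* Let $E(z)=R^{-d}e^{-|z|/R}$ for $z\in\mathbb R^d$. We claim that
$$|P(x)|\lesssim E(x-t\eta)\qquad(x\in\mathbb Z^d).\tag{9}$$
Take $\lambda\in\mathbb R^d$ with $|\lambda|=1/R$, and define $\Delta(y)$ by
$$\mathbf 1_{\{|y|\le R\}}\,e^{\lambda\cdot y}=1+\lambda\cdot y+\Delta(y).$$
Then $|\Delta(y)|\le2|y|^2/R^2$. For $|y|\le R$ this follows from $|e^s-1-s|\le s^2$ on $[-1,1]$, and for $|y|>R$ it follows from $|\Delta(y)|\le1+|y|/R$.

Multiply the last display by $Q(y)\cos(k\cdot y)$ and sum over $y$. Using (H2) and $|\cos s-1|\le|s|$, we get for $k\in\mathbb T^d$
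$$\begin{aligned}
\operatorname{Re}\widehat{Q_0^{(\lambda)}}(k)&=\operatorname{Re}\hat Q(k)+\lambda\cdot\eta+\sum_yQ(y)\Bigl[(\lambda\cdot y)\bigl(\cos(k\cdot y)-1\bigr)+\Delta(y)\cos(k\cdot y)\Bigr]\\
&\le-K|k|^2+\lambda\cdot\eta+\frac{M|k|}R+\frac{2M}{R^2}\\
&\le-\frac K2|k|^2+\lambda\cdot\eta+\frac{C}{R^2},
\end{aligned}$$
where $C=2M+M^2/(2K)$. By (7), Fourier inversion and $t\le R^2$,
$$|P(x)|\,e^{\lambda\cdot x}\le e^{t\lambda\cdot\eta+C}\int_{\mathbb T^d}e^{-Kt|k|^2/2}\frac{dk}{(2\pi)^d}\lesssim R^{-d}e^{t\lambda\cdot\eta}.$$
Choosing $\lambda$ with $\lambda\cdot(x-t\eta)=|x-t\eta|/R$ proves (9).

*Step 2: long jumps.* Put $f_0=g$, and $f_i=tQ_1$ for $i\ge1$. Since $t\|Q_1\|_1\le tR^{-2}\sum_y|y|^2|Q(y)|$, we have
$$\|f_i\|_1\le M\qquad(i\ge0).\tag{10}$$
For every $z\in\mathbb R^d$ we have $\|E(z-\cdot)\|_\infty\le R^{-d}$ and, as $R\ge1$, $\|E(z-\cdot)\|_1\lesssim1$. Hölder's inequality therefore gives, for any function $F$ and any $s\in[1,\infty]$,
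$$\sum_y|F(y)|\,E(z-y)\lesssim R^{-d/s}\|F\|_s.$$
Apply this to $F=|y|^af_i$, with $s=q$ if $i=0$ and $s=p$ otherwise. By (H3) and (1),
$$\sup_z\sum_y|y|^a|f_i(y)|\,E(z-y)\lesssim\max\bigl(R^{-d/q},R^{2-d/p}\bigr)\le R^{a-d}.\tag{11}$$

Now expand the exponential in (8) and use (9):
$$|u_t(x)|\lesssim\sum_{j\ge0}\frac1{j!}\sum_{y_0,\dots,y_j}E(z)\prod_{i=0}^j|f_i(y_i)|,\qquad z=x-t\eta-y_0-\dots-y_j.$$
Multiply by $(R+|x-t\eta|)^a$. By the triangle inequality,
$$(R+|x-t\eta|)^a\le(j+2)^a\Bigl[(R+|z|)^a+\sum_{i=0}^j|y_i|^a\Bigr],$$
which splits the $j$th summand into $j+2$ terms. In the term with $(R+|z|)^a$, use $(R+|z|)^aE(z)\lesssim R^{a-d}$. In the term with $|y_i|^a$, sum over $y_i$ first and use (11). Bound all remaining sums by (10). The result is
$$(R+|x-t\eta|)^a\,|u_t(x)|\lesssim R^{a-d}\sum_{j\ge0}\frac{(j+2)^{a+1}M^j}{j!}\lesssim R^{a-d}.\qquad∎$$

## 4. Integration in time: proof of Theorem 2

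Assume the hypotheses of Theorem 2, and write $r=|x|\ge1$ and $v=|\eta|\le M$. Since $\eta$ is aligned with $x$, we have $w_t=|r-vt|/\sqrt t$. For $L>0$, let
$$V(L)=\int_0^\infty t^{-d/2}\,\mathbf 1_{\{w_t\le L\}}\,dt .$$

**Lemma 5 (doubling).** *For $L\ge1$ we have $V(L)\le L^nV(1)<\infty$.*

*Proof.* If $v=0$, then $d\ge3$ and $V(L)=\frac2n(L/r)^n$.

If $v>0$, substitute $t=(r/v)e^{2\theta}$, so that $w_t=2\sqrt{rv}\,|\sinh\theta|$. Define $\sigma>0$ by $L=2\sqrt{rv}\sinh\sigma$. Then
$$V(L)=2\Bigl(\frac vr\Bigr)^{(d-2)/2}\int_{-\sigma}^{\sigma}e^{(2-d)\theta}\,d\theta.\tag{12}$$
The integral equals $\frac2n\sinh(n\sigma)$ if $d\ne2$, and $2\sigma$ if $d=2$. So, for fixed $r$ and $v$, the ratio $V(L)/L^n$ is proportional to $\sinh(n\sigma)/\sinh^n\sigma$ or to $\sigma/\sinh\sigma$. Both are nonincreasing in $\sigma$: the first has logarithmic derivative $n(\coth n\sigma-\coth\sigma)\le0$, and for the second we use the convexity of $\sinh$ on $[0,\infty)$. ∎

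Fix $b>n$. Splitting the time axis according to the dyadic size of $w_t$, and using Lemma 5 and the lower bound in (5), we obtain
$$\int_0^\infty t^{-d/2}(1+w_t)^{-b}\,dt\le V(1)+\sum_{j\ge0}2^{-jb}\,V(2^{j+1})\lesssim V(1)\lesssim\mathcal C(x;\eta,\Lambda),\tag{13}$$
with a constant that also depends on $b$. Taking $b=a$ and using the upper bound in (5) shows that
$$\mathcal C(x;\eta,\Lambda)\asymp V(1)<\infty.\tag{14}$$

**Proof of Theorem 2.** Let
$$D(t)=|u_t(x)-\hat g(0)\rho_t(x)|,\qquad N(t)=t^{-d/2}\min\bigl\{t^{-\zeta/2},\,(1+w_t)^{-a}\bigr\}.$$
For $t\ge1$, Lemma 3, Lemma 4 and (5) give $D(t)\lesssim N(t)$.

For $t<1$, the minimum in $N(t)$ is its second entry, so $\rho_t(x)\lesssim N(t)$ by (5). Also, $r\le M+|x-t\eta|$ and $1+w_{t+1}\lesssim r$, so Lemma 4 gives $|u_t(x)|\lesssim r^{-a}\lesssim N(t+1)$. Hence
$$\int_0^\infty D(t)\,dt\lesssim\int_0^\infty N(t)\,dt.\tag{15}$$

For every $t>0$ we have $r\le Mt+w_t\sqrt t$. So either $Mt\ge r/2$, or $tw_t^2\ge r^2/4\ge r/4$. In both cases $t^{-1}\lesssim r^{-1}(1+w_t)^2$.

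By (1), $2\varepsilon/\zeta<1$. Bound the minimum in $N(t)$ by the geometric mean with weights $2\varepsilon/\zeta$ and $1-2\varepsilon/\zeta$:
$$N(t)\le t^{-d/2}\,t^{-\varepsilon}(1+w_t)^{-a(1-2\varepsilon/\zeta)}\lesssim r^{-\varepsilon}\,t^{-d/2}(1+w_t)^{-b},\qquad b=a-\frac{2\varepsilon(a+\zeta)}\zeta .$$
The upper bound on $\varepsilon$ in (1) says exactly that $b>n$. The theorem now follows from (13), (14) and (15). ∎

## 5. Proof of Theorem 1

Suppose that Assumptions A and B hold. For $\mu\in\overline\Omega$, let $\varphi(\mu)=\sum_yJ^{(\mu)}(y)$, and let $\eta(\mu)$ and $\Lambda(\mu)$ be the drift and covariance of $J^{(\mu)}$.

**Lemma 6 (the tilt).** *For every $x\in\mathbb R^d\setminus\{0\}$, the function $\mu\mapsto\mu\cdot x$ has a unique maximiser $\mu_x$ on $\overline\Omega$. Moreover, $\varphi(\mu_x)=1$ and $\eta(\mu_x)$ is a positive multiple of $x$.*

*Proof.* The set $\Omega$ is convex because $S\ge0$, and it has the symmetries of $S$. If $\mu\in\Omega$, averaging $\mu$ with a reflection of itself shows that $\mu_ie_i\in\Omega$. Hence $|\mu_i|\le m_S$, which is finite by Assumption A and convexity. Thus $\overline\Omega$ is compact.

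Let $\mu,\nu\in\overline\Omega$ and $\xi=\nu-\mu$. Apply Taylor's formula to $s\mapsto e^{(\mu+s\xi)\cdot y}$, multiply by $J(y)$ and sum over $y$. Fubini's theorem applies by (H1), and gives
$$\varphi(\nu)-\varphi(\mu)-\eta(\mu)\cdot\xi=\int_0^1(1-s)\,\xi\cdot\Lambda(\mu+s\xi)\,\xi\,ds.$$
So by (4),
$$K|\nu-\mu|^2\le\varphi(\nu)-\varphi(\mu)-\eta(\mu)\cdot(\nu-\mu)\le\tfrac M2|\nu-\mu|^2.\tag{16}$$
In particular, $\varphi$ is continuous on $\overline\Omega$.

For $\nu\in\Omega$, tilting and summing $S=h+J*S$ gives
$$\chi(\nu)\,(1-\varphi(\nu))=\hat h^{(\nu)}(0)\in(0,M].$$
Hence $\varphi<1$ on $\Omega$. Since $\Omega$ is open, $\chi=\infty$ on $\partial\Omega$. By Fatou's lemma, $\chi(\nu)\to\infty$ as $\nu$ approaches a boundary point, so $\varphi=1$ on $\partial\Omega$.

Now let $\mu$ be any maximiser, and put $\eta=\eta(\mu)$. Then $\mu\in\partial\Omega$, so $\mu\ne0$ and $\varphi(\mu)=1$. The lower bound in (16) gives
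$$\eta\cdot(\mu-\nu)\ge K|\mu-\nu|^2\qquad(\nu\in\overline\Omega).\tag{17}$$
Taking $\nu=0$ shows that $\eta\cdot\mu>0$.

Consider the set
$$U=\bigl\{\nu\in\mathbb R^d:\ \eta\cdot(\nu-\mu)+\tfrac M2|\nu-\mu|^2<0\bigr\}.$$
It is the open ball with centre $\mu-\eta/M$ and radius $|\eta|/M$. The upper bound in (16) gives $\varphi<1$ on $U\cap\overline\Omega$, so $U$ does not meet $\partial\Omega$. But $U$ contains the point $(1-s)\mu\in\overline\Omega$ for small $s>0$. Since $U$ is connected, $U\subset\Omega$.

Consequently the point $\mu\in\partial U$ maximises $\nu\cdot x$ over the ball $\overline U$. The outward normal to $U$ at $\mu$ points along $\eta$, so $\eta$ is a positive multiple of $x$. Then (17) gives $x\cdot(\mu-\nu)>0$ for all $\nu\in\overline\Omega\setminus\{\mu\}$, which proves uniqueness. ∎

**Proof of Theorem 1.** Since $0\in\Omega$, we have $S\in\ell^1$ and $(1-\hat J)\hat S=\hat h$. By (H2), $\operatorname{Re}(1-\hat J(k))\ge1-\varphi(0)>0$ for all $k$. Hence
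$$\hat S(k)=\int_0^\infty\hat h(k)\,e^{-t(1-\hat J(k))}\,dt,$$
and the integrand is bounded in modulus by $Me^{-t(1-\varphi(0))}$. By Fourier inversion and Fubini's theorem,
$$S(x)=\int_0^\infty\bigl(h*\exp_*(t(J-\delta))\bigr)(x)\,dt .$$

Multiply this identity by the number $e^{\mu_x\cdot x}$. Put $(Q,g)=(J^{(\mu_x)},h^{(\mu_x)})$, which is an admissible pair. By (7), the integrand becomes $\bigl(g*\exp_*(t(Q-\delta))\bigr)(x)$. By Lemma 6, $\hat Q(0)=1$, so by (6) the integrand is $u_t(x)$. Thus
$$S(x)\,e^{\mu_x\cdot x}=\int_0^\infty u_t(x)\,dt .$$
By Lemma 6 again, the drift of $Q$ is a positive multiple of $x$. Theorem 2 therefore applies, and shows that the right side equals $\mathcal C(x;\eta_x,\Lambda_x)\,[\hat g(0)+O(|x|^{-\varepsilon})]$. ∎

## 6. Two remarks

These remarks are not needed for the proofs above.

**Reading off the crossover.** The ball $U$ in Lemma 6 lies in $[-m_S,m_S]^d$, so $|\eta_x|\le Mm_S$. By convexity and symmetry, $\Omega$ contains every $\nu$ with $\sum_i|\nu_i|<m_S$, so $|\mu_x|\ge m_S/\sqrt d$. Also, (17) with $\nu=0$ gives $|\eta_x|\ge K|\mu_x|$. Hence $|\eta_x|\asymp m_S$.

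For $d\ge3$, combining this with (12), (14) and $\sinh(n\sigma)\asymp\max(\sinh\sigma,\sinh^n\sigma)$ gives
$$\mathcal C(x;\eta_x,\Lambda_x)\asymp\frac{\max(1,\,m_S|x|)^{(d-3)/2}}{|x|^{d-2}}.$$
This is the critical power $d-2$ below the correlation length $1/m_S$, and the Ornstein–Zernike power $(d-1)/2$ above it, as in [5, Corollary 1.9].

**Pointwise hypotheses.** Let $d\ge3$. Suppose that (H1) holds together with Hara's bounds $|Q(y)|\lesssim|y|^{-d-2}$ and $|g(y)|\lesssim|y|^{-d}$ from [1]. The identities
$$\bigl(|y|^{d-1}|Q|\bigr)^{d/3}=|y|^2|Q|\,\bigl(|y|^{d+2}|Q|\bigr)^{d/3-1},\qquad\bigl(|y|^{d-1}|g|\bigr)^d=|g|\,\bigl(|y|^d|g|\bigr)^{d-1}$$
show that (H3) holds with $(a,p,q)=(d-1,\,d/3,\,d)$, after enlarging $M$. These exponents satisfy (1). So in Theorems 1 and 2, Hara's bounds may replace (H3), with or without drift.

The class in [5] does not contain all such kernels. If $|Q(y)|\asymp|y|^{-d-2-\gamma}$ with $\gamma>0$, then $\||y|^{d-1}Q\|_2=\infty$ whenever $d\ge6+2\gamma$.
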